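\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Qa}{\mathbb{Q}^{a}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\si}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\smallsetminus}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
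\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\USp}{USp}

\title{The theory of Frobenius to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the difference fields $(\Ff_p^a,\,x\mapsto x^q)$, $p\to\infty$, in continuous logic, with an additive character on $\Ff_q$ and with predicates for the coefficient of $q^{d-1/2}$ in the size of every definable set of dimension $d$. The limit theory is supersimple, and has the same forking and the same discretely definable sets as ACFA. This answers a question of Hrushovski, in the general form for difference varieties that he anticipated. The geometric input is a version of Deligne's equidistribution theorem in which rational points are replaced by the points of a difference variety.

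In analytic terms: any function obtained from the character and the normalized error terms by continuous operations, suprema and averages can be uniformly approximated by continuous functions of twisted Frobenius classes in compact Lie groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Ax \cite{ax} found the first-order theory of finite fields, and Chatzidakis, van den Dries and Macintyre \cite{cdm} showed that the leading term in the size of a definable set is itself definable. Both results extend from $\Ff_q$ to the difference field $K_q=(\Ff_p^a,\si)$, $\si(x)=x^q$. By Hrushovski's twisted Lang--Weil estimate \cite{frob} (see also \cite{sv}), the limit theory of the $K_q$ is ACFA. Ryten and Toma\v{s}i\'c \cite{rt} deduced that a definable set $D$ of finite dimension $d$ satisfies
\begin{equation}\label{lw}
|D|=\mu_0(D)\,q^d+O(q^{d-1/2}),
\end{equation}
where $\mu_0(D)$ is a positive rational number depending definably on parameters.

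The next coefficient,
\[ \mu_1(D)=q^{1/2-d}\bigl(|D|-\mu_0(D)q^d\bigr), \]
is bounded in definable families, but it is not discrete: for the rational points of an elliptic curve it is essentially the cosine of the Frobenius angle. It is, however, a legitimate predicate of continuous logic. In \cite{add}, Hrushovski showed that an additive character can be adjoined to a pseudo-finite field without destroying simplicity or creating new definable sets. He ended that paper by asking whether the same is true of $\mu_1$, and suggested that the right setting is that of all finite-dimensional definable sets in ACFA. We prove this, with the additive character included.

Let $K$ be an ultraproduct of the $K_q$ of characteristic zero, and $k$ its fixed field. Let $\Psi:k\to\Tt$ be the limit of nontrivial additive characters $\Psi_q$ of $\Ff_q$. We write $(K,\Psi,\mu_1)$ for the expansion of $K$ by $\Psi$ and, for each difference formula $\phi(x,y)$, by the predicate $b\mapsto\mu_1(\phi(K,b))$. (It is $0$ if the set is empty or of infinite dimension.) A set is \emph{discretely definable} if its characteristic function is definable with parameters.

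\begin{thm}\label{summary}\leavevmode
\begin{enumerate}
\item The theories of $(K,\mu_1)$ and $(K,\Psi,\mu_1)$ are supersimple. Forking independence in them is that of ACFA.
\item Every discretely definable subset of $K^n$ is definable, with parameters, in the difference field $K$.
\item Statements \textup{(1)} and \textup{(2)} also hold for an expansion $K^*$ of $(K,\Psi,\mu_1)$ by twisted Frobenius classes. In $K^*$ quantifiers can be eliminated in the following sense. Given a formula $\phi(x)$ and $\e>0$, there are finitely many ACFA-definable relations $Y_j(x,t)$, whose domains cover $K^n$, and continuous class functions $h_j$, such that
\[ Y_j(x,t)\ \Longrightarrow\ |\phi(x)-h_j(\theta(t))|<\e . \]
Here $t$ is a point of a finite-dimensional difference variety, and $\theta(t)$ is its Frobenius class in a coset of a compact connected Lie group.
\item The average of a formula of $K^*$ over an ACFA-definable set of finite dimension is definable in $K^*$, uniformly in parameters.
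\end{enumerate}
\end{thm}

The classes $\theta(t)$ arise as follows. Let $W,W_1$ be normal irreducible varieties over $K$, with finite surjective maps $p_1:W_1\to W$ and $p_2:W_1\to W^\si$. Let $\CA$ be a polarized abelian scheme over $W$ with a level $3$ structure, and let $\psi:p_2^*\CA^\si\to p_1^*\CA$ be a quasi-isogeny preserving the polarizations. In $K_q$, a \emph{twisted point} is a point $t\in W_1$ with $p_2t=\si(p_1t)$. At such a point $\psi\circ\Fr$ is a quasi-endomorphism of the fibre. Let $\Phi_t$ be the action of $q^{-1/2}\psi\circ\Fr$ on $H^1$.

\begin{thm}\label{summary2}
The $\Phi_t$ lie in one coset of the geometric monodromy group of $\CA$, and each is conjugate into a compact form of this coset. As $t$ ranges over any definable set of twisted points of dimension $\dim W$, the classes of the $\Phi_t$ become equidistributed for Haar measure on the compact coset.
\end{thm}

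When $W_1=W$ and everything is defined over the fixed field, with $\psi=1$, this is Deligne's theorem \cite[3.5]{weil2}, in the uniform version of Katz and Sarnak \cite[Ch.~9]{ks}. In general the twisted points need not lie in any extension of $\Ff_q$ of bounded degree. An example is the set of elliptic curves $E$ with a cyclic isogeny $E^{(q)}\to E$ of given square degree. For Hecke correspondences on Shimura varieties, such points are counted by the trace formula \cite{kottwitz}. The analogue for finite monodromy is the twisted Chebotarev theorem \cite{frob,tomasic}. On the logical side, the structure $(K,\Psi)$ was introduced in \cite{add} and studied by Ludwig \cite{ludwig}, who showed that it is simple. Johnson \cite{johnson} treated counting modulo an integer in pseudo-finite fields.

Three points carry the proof. First, $\mu_1$ is a combination of traces of the above kind. The correspondences that occur in counting are not proper, but on passing to moduli they are replaced by finite ones, to which the Lefschetz trace formula applies. Secondly, the data in $K_q$ are defined over $\Ff_{q^n}$ with $n$ unbounded, and Deligne's theory controls the eigenvalues of Frobenius but not those of the correspondence. For constant coefficients, \cite{frob} and \cite{sv} bound the latter by iterating and using a norm on algebraic cycles. We keep the idea of iterating, but count periodic chains instead; this works with coefficients in a sheaf. Thirdly, positivity of the Rosati involution places \emph{every} $\Phi_t$ in the compact coset. This is what allows equidistribution to control suprema as well as averages.

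We do not prove decidability, and we do not reach the terms of order $q^{d-1}$ and below. Nor does the paper bear on the conjecture of \cite{add} about prime fields with their standard character. See \S\ref{last}.

\subsection{Conventions}\label{conv}
Limits, and the words ``almost all $q$'', refer to the ultrafilter defining $K$. An algebraic or definable object $Y$ over $K$ has specializations $Y_q$, of bounded degree, for almost all $q$. Implied constants may depend on objects over $K$, but not on $q$. For continuous logic see \cite{bybhu,add}; the metric is discrete.

Unless another structure is named, ``definable'', ``type'', $\acl$ and $\equiv_E$ refer to the difference field $K$. A \emph{closed set} is a countable algebraically closed subfield $E$ with $\si E=E$. We write $\loc(a/E)$ for the algebraic locus of $a$, and $\dim(a/E)$ for the transcendence degree of the difference field generated by $a$ over $E$. The dimension of an $E$-definable set is the supremum of $\dim(a/E)$ over its points. We use the following results of \cite{ch} and \cite{rt}.
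\begin{itemize}
\item[(A1)] Isomorphisms between closed sets are elementary. An $E$-definable set is the image of a quantifier-free $E$-definable set under a coordinate projection with finite fibres of bounded size.
\item[(A2)] ACFA is supersimple, and independence is algebraic independence of the closed sets generated. Over a closed set there is only one type of a transformally transcendental element.
\item[(A3)] In a definable family, the pair $(\dim,\mu_0)$ takes finitely many values, each on a definable set of parameters, and \eqref{lw} holds uniformly.
\end{itemize}
Cohomology has coefficients in $\Qq_3^a$, which we identify with $\Cc$.

\section{The second term of the count}\label{second}

A \emph{piece} of dimension $d$ over $E$ is a set
\[ S=\{x\in U(K): (x,\si x)\in C\}, \]
where $X$ and $C\subset X\times X^\si$ are irreducible varieties of dimension $d$ over $E$, $C$ is closed and dominates both factors, and $U\subset X$ is a dense open set over which $C\to X$ is quasi-finite. For $x\in S$ we have $\dim(x/E)=\dim\loc(x/E)$. So shrinking $U$, or changing the birational model, alters $S$ only by a set of dimension $<d$.

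\begin{lem}\label{pieces}
Let $D$ be definable over a closed set $E$, of dimension $d<\infty$. There are pieces $S_i$ of dimension $d$ over $E$, finite-to-one coordinate projections $\pi_i:S_i\to D$, and $r_i\in\Qq$, such that for any uniformly bounded functions $u_q$ on $D_q$,
\[ \sum_{x\in D_q}u_q(x)=\sum_i r_i\sum_{y\in S_{i,q}}u_q(\pi_iy)+O(q^{d-1}). \]
\end{lem}

\begin{proof}
Write $D$ as a projection as in (A1), with fibres of size $m(x)\le n$. Choose rationals $r_j$ with $\sum_{j=1}^nr_jm^j=1$ for $m=1,\dots,n$. Since $m(x)^j$ is the size of a fibre of the $j$-th fibre power, we may assume $D$ is quantifier-free.

Replace $x$ by $(x,\si x,\dots,\si^lx)$ with $l$ large. Then $D=\{x:(x,\si x)\in C_0\}$ with $C_0$ constructible, and by compactness $\si x$ is algebraic over $E(x)$ for all $x\in D$. Let $C$ be a component of the Zariski closure over $E$ of $\{(x,\si x):x\in D\}$. By saturation $C=\loc(a,\si a/E)$ for some $a\in D$. So $\dim C\le d$, a dense open subset of $C$ lies in $C_0$, and $C$ is generically finite over $X=\loc(a/E)$ and over $X^\si$. The components of dimension $d$ thus give pieces. After shrinking, these are disjoint subsets of $D$ whose complement has dimension $<d$. Apply (A3).
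\end{proof}

We take the count of a piece from Shuddhodan and Varshavsky. Call $X\m U$ \emph{locally invariant} if each of its points has a neighbourhood $O$ such that, for $(y,y')\in C\cap(O\times O^\si)$, $y'\notin U^\si$ implies $y\notin U$.

\begin{fact}[{\cite{sv}}]\label{svfact}
After a birational change over $E$, we may assume that $X$ is smooth and projective, that $X\m U=\bigcup X_j$ is a locally invariant divisor with simple normal crossings, and that $C\to X^\si$ is \'etale over $U^\si$. In this case, for almost all $q$,
\[ |S_q|=\sum_J(-1)^{|J|}\sum_i(-1)^i\Tr\bigl(\Fr^*\circ\,\alpha_J\mid H^i(X_{J,q})\bigr). \]
Here $X_J=\bigcap_{j\in J}X_j$, the map $\alpha_J:H^i(X_J)\to H^i(X_J^\si)$ is induced by an algebraic cycle, and $\alpha_\emptyset$ is induced by $C$. Each trace on $H^i$ is $O(q^{i/2})$.
\end{fact}

The birational change is \cite[\S1.1]{sv}, after \cite{va2}, followed by resolution of singularities; local invariance is preserved by pullback. The formula is that of \cite[\S2]{sv}, with trivial alteration. The uniform bound is proved in \cite[\S3 and Appendix B]{sv}.

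For an abelian variety $B$ over $K$ and $\varphi\in\operatorname{Hom}(B^\si,B)\otimes\Qq$, put
\[ \tau(B,\varphi)=\lim q^{-1/2}\Tr\bigl((\varphi\circ\Fr)^*\mid H^1(B_q)\bigr). \]
Call $(A,\psi)$ a \emph{unitary pair} if $A$ is polarized and $\psi^\dagger\psi=1$, where $\dagger$ is the adjoint for the polarizations of $A$ and $A^\si$.

\begin{prop}\label{traces}
Let $D$ be definable over a closed set $E$, of finite dimension. There are unitary pairs $(A_i,\psi_i)$ over $E$ and $r_i\in\Qq$ with
\[ \mu_1(D)=\sum_i r_i\,\tau(A_i,\psi_i). \]
This identity remains true when $D$ and the $(A_i,\psi_i)$ are transported by an isomorphism of closed sets.
\end{prop}

\begin{proof}
If $\dim D=0$ then $\mu_1(D)=0$. Otherwise, by Lemma \ref{pieces}, consider a piece as in Fact \ref{svfact}, with projections $p_1,p_2$ of $C$. Only $H^{2d}(X)$ and $H^{2d-1}(X)$ contribute more than $O(q^{d-1})$. The first contributes $\deg(p_1)q^d$. Let $B=\Pic^0(X)$ and $\varphi=p_{1*}p_2^*:B^\si\to B$. The Poincar\'e bundle gives an isomorphism $H^{2d-1}(X)\cong H^1(B)(1-d)$ taking $\alpha_\emptyset$ to $\varphi^*$, and this specializes to almost all $q$. Hence $\mu_1(S)=-\tau(B,\varphi)$.

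Up to isogeny $B$ is a product of simple factors, and the trace is the sum of the traces of the diagonal entries of $\varphi$. So assume that $B$ is simple and $\varphi\ne0$, and polarize $B$. We use a variant of Zarhin's trick. The element $\delta=\varphi^\dagger\varphi$ is totally positive in the totally real field $\Qq(\delta)$. Choose a rational $m_1>0$ with $\delta^{-1}-m_1^2$ totally positive. By Siegel's four squares theorem, $\delta^{-1}=m_1^2+\dots+m_5^2$ with $m_i\in\Qq(\delta)$. Let $M$ be the $8\times8$ matrix of multiplication by the octonion $(m_1,\dots,m_5,0,0,0)$. Then $M^tM=\delta^{-1}$, and every diagonal entry of $M$ is $m_1$. So $(B^8,\varphi M)$ is unitary, and $\tau(B^8,\varphi M)=8m_1\tau(B,\varphi)$.

All these constructions are made over $E$. By (A1), an isomorphism of closed sets carries them to constructions of the same kind.
\end{proof}

\section{Twisted Frobenius classes}\label{classes}

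\begin{defn}\label{family}
A \emph{family} $\bW$ over a closed set $E$ consists of the following, all over $E$:
\begin{itemize}
\item normal irreducible quasi-projective varieties $W,W_1$, with finite surjective maps $p_1:W_1\to W$ and $p_2:W_1\to W^\si$;
\item a polarized abelian scheme $\CA\to W$, of relative dimension $g\geq 0$, with a level $3$ structure, and a quasi-isogeny $\psi:p_2^*\CA^\si\to p_1^*\CA$ with $\psi^\dagger\psi=1$;
\item regular functions $f=(f_1,\dots,f_l)$ on $W$, with $f\circ p_1=f^\si\circ p_2$.
\end{itemize}
Its set of twisted points is $\bW(K)=\{t\in W_1(K):p_2t=\si p_1t\}$. The family is \emph{absolute} if $E=\Qa$. A \emph{test point} is a twisted point of an absolute family that is generic in $W_1$ over $\Qa$.
\end{defn}

The set $\bW(K)$ is definable, of dimension $\dim W$. For $t\in\bW(K)$ we have $\dim(t/E)=\dim\loc(t/E)$, and $f(t):=f(p_1t)$ lies in $k^l$. For example, $k$ is the set of twisted points of the family with $W=W_1=\Aa^1$, $\CA=0$ and $f(x)=x$.

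A \emph{morphism} $\bW'\to\bW$ is a pair of maps $W'\to W$, $W'_1\to W_1$ compatible with $p_1,p_2$, such that the pullback of $(\CA,\psi)$ is a direct factor of $(\CA',\psi')$ and the $f_i$ pull back to some of the $f'_i$. Products of families are families. Given $t\in\bW(K)$ and a closed set $E$ over which $\bW$ is defined, the normalizations of $\loc(p_1t/E)$ and $\loc(t/E)$ form a family $\bW_{t/E}$ mapping to $\bW$. The point $t$ lifts to a generic twisted point of it. In particular, any finite tuple of twisted points of absolute families is the image of a single test point.

\begin{lem}\label{moduli}
Every unitary pair $(A,\psi)$ over a closed set $E$ is the fibre of an absolute family at a test point with coordinates in $E$.
\end{lem}

\begin{proof}
Choose a level $3$ structure on $A$, and $m\geq1$ such that $m\psi$ is an isogeny. Let $\mathcal M$ be the fine moduli scheme over $\Qq$ of polarized abelian varieties of the relevant dimension and degree, with level $3$ structure. Let $\mathcal T$ classify two such objects together with an isogeny multiplying the polarization by $m^2$. This Hecke correspondence is finite over $\mathcal M$ by either projection (cf.\ \cite[VII.3]{fc}). Now $A$ defines $z\in\mathcal M(E)$, and $m\psi$ defines $t\in\mathcal T(E)$ above $(z,\si z)$. Take the normalizations of $\loc(z/\Qa)$ and $\loc(t/\Qa)$.
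\end{proof}

\subsection{Monodromy}\label{monodromy}
Fix a family $\bW$ and work in $K_q$. Let $V$ be the lisse sheaf on $W_q$ with stalks $H^1(\CA_w)$. For a twisted point $t$ with $w=p_1t$, put $\pi_t=\psi_t\circ\Fr\in\End(\CA_w)\otimes\Qq$ and $\Phi_t=q^{-1/2}\pi_t^*$. We have $\pi_t^\dagger\pi_t=q$. Recall the consequence of Rosati positivity \cite[\S21]{mumford}:
\begin{equation}\label{rosati}
\text{if $\pi^\dagger\pi=Q\in\Qq$, then $\pi^*$ is semisimple, with eigenvalues of modulus $Q^{1/2}$.}
\end{equation}
So $\Phi_t$ is symplectic, and its powers are bounded.

Choose a twisted point $t_0$, and let $w_0=p_1t_0$, $V_0=V_{w_0}$ and $\Phi_0=\Phi_{t_0}$. Let $G_q\subset\operatorname{Sp}(V_0)$ be the Zariski closure of the geometric monodromy. Because of the level structure, the monodromy lies in the pro-$3$ group of matrices congruent to $1$ modulo $3$. Each such matrix is an exponential, so the Zariski closure of any subgroup is connected. In particular, the monodromy group does not change under a dominant pullback. By \cite[1.3.9, 3.4.1]{weil2}, $G_q$ is semisimple. We transport each $\Phi_t$ to $V_0$ along a path; the result is defined up to $G_q$-conjugacy.

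\begin{lem}\label{coset}
The element $\Phi_0$ normalizes $G_q$, and some maximal compact subgroup $G_q^c$ of $G_q$. Every $\Phi_t$ lies in $G_q\Phi_0$, and is $G_q$-conjugate to an element $g_q(t)$ of $G_q^c\Phi_0$.
\end{lem}

\begin{proof}
Let $\gamma$ be a path in $W_{1,q}$ from $t_0$ to $t$. Since $\Fr:W_q\to W_q^\si$ is a universal homeomorphism, $p_2\gamma=\Fr(\gamma')$ for a path $\gamma'$ from $w_0$ to $p_1t$. As $\psi^*$ is a morphism of sheaves, $\Phi_t\circ p_1\gamma=\gamma'\circ\Phi_0$. Thus $\Phi_t\in G_q\Phi_0$. For $t=t_0$ the loops $p_1\gamma$ have Zariski dense image in $G_q$, so $\Phi_0$ normalizes $G_q$.

Each $\Phi_t$ acts with bounded orbits on the symmetric space of maximal compact subgroups of $G_q$. By Cartan's fixed point theorem it normalizes one of them. Let $G_q^c$ be one normalized by $\Phi_0$. Then $\Phi_t$ is $G_q$-conjugate to an element $g\Phi_0$ normalizing $G_q^c$. Since $G_q^c$ is its own normalizer in $G_q$, we get $g\in G_q^c$.
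\end{proof}

\subsection{The class $\theta$}\label{theta}
Choose a symplectic basis of $V_0$ in which $G_q^c$ and $\Phi_0$ lie in $\USp(2g)$. This group has finitely many conjugacy classes of connected semisimple subgroups. So we can arrange that $G_q^c$ is one fixed group $G^c$, for almost all $q$. Let $z$ be the limit of the matrices $\Phi_0$. Let $\Theta(\bW)$ be the compact space of $G^c$-conjugacy classes in the coset $G^cz\times\Tt^l$. Put
\[ \theta_q(t)=\bigl(g_q(t),\Psi_q(f(t))\bigr)\in\USp(2g)\times\Tt^l, \]
and let $\theta:\bW(K)\to\Theta(\bW)$ be the class of $\lim\theta_q$. To evaluate a continuous function on $\Theta(\bW)$ at $\theta_q(t)$, we extend it continuously to $\USp(2g)\times\Tt^l$. The choice of extension does not affect limits.

A \emph{representation} of $\bW$ is a choice, for some fixed $j$ and almost all $q$, of a subspace $U_q\subset V_0^{\otimes j}$ stable under $G_q$ and $\Phi_0$. Equivalently, it is a choice of lisse subsheaves $\CG_q\subset V^{\otimes j}$, over $\Ff_p^a$, with $\psi^*(p_1^*\CG_q)=p_2^*\CG_q^\si$. Its \emph{characters} are the functions
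\[ t\mapsto\lim\ \Tr(\Phi_t\mid\CG_q)\,\Psi_q(m\cdot f(t)),\qquad m\in\Zz^l. \]
Call the representation \emph{simple} if each $\CG_q$ is geometrically irreducible and is defined over some finite field.

\begin{lem}\label{characters}\leavevmode
\begin{enumerate}
\item Every character has the form $h\circ\theta$, with $h$ continuous. The functions $h$ coming from simple representations span a dense subspace of $C(\Theta(\bW))$.
\item If $\rho:\bW'\to\bW$ is a morphism, then $\theta(\rho t)$ is a continuous function of $\theta(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $P$ is the limit of the orthogonal projections onto the $U_q$, take $h(g,\zeta)=\Tr(Pg^{\otimes j})\zeta^m$.

For density we may ignore the torus. The standard representation of $\USp(2g)$ is self-dual. So by Stone--Weierstrass and averaging, the functions $g\mapsto\Tr(eg^{\otimes j})$, with $e$ commuting with $G^c$, span a dense space of class functions. Fix one, and consider it on $G^c\Phi_0$ for a given $q$. Only the $\Phi_0$-stable isotypic components $U\otimes M$ of $V_0^{\otimes j}$ contribute; here $U$ is irreducible under $G_q$. On such a component $\Phi_0=\Phi_U\otimes\Phi_M$, and the contribution is a multiple of the trace on $U\otimes v$, for any eigenvector $v$ of $\Phi_M$.

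Let $F_0$ be the Frobenius of $\CA_{w_0}$ over a finite field over which $W_q$, $\CA_q$, $w_0$ and $\pi_{t_0}$ are defined. It normalizes $G_q$ and commutes with $\Phi_0$. A power of it preserves $U\otimes M$, and has the form $F_U\otimes F_M$. Then $F_M$ and $\Phi_M$ commute up to a scalar, which is a root of unity, as one sees from determinants. So we can choose $v$ to be an eigenvector for a power of $F_M$ as well. The sheaf with stalk $U\otimes v$ is then defined over a finite field.

By Schur orthogonality, the traces obtained from distinct isotypic components are orthonormal on $G^c\Phi_0$. Hence the coefficients are bounded independently of $q$, as is the number of terms, and we can pass to the limit.

(2) Characters of $\bW$ pull back to characters of $\bW'$, and they separate the points of $\Theta(\bW)$.
\end{proof}

\subsection{Relative monodromy}\label{relative}
Let $t$ be a test point of $\bW$, let $E$ be closed, and put $Z=\loc(p_1t/E)$. Let $G_q(t/E)\subset G_q$ be the geometric monodromy group of $V$ on the smooth locus of $Z_q$.

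\begin{lem}\label{normal}
For almost all $q$, $G_q(t/E)$ is a connected normal subgroup of $G_q$. If $(E,t)\equiv_{\Qa}(E',t')$, then $G_q(t/E)=G_q(t'/E')$ for almost all $q$.
\end{lem}

\begin{proof}
Let $s\in E$ generate a field of definition of $Z$. Put $T=\loc(s/\Qa)$ and $\mathcal Z=\loc(p_1t,s/\Qa)$. The generic fibre of $\mathcal Z\to T$ is geometrically irreducible, and both $Z$ and its conjugate $Z'$ are fibres above generic points. As $\mathcal Z$ dominates $W$, its monodromy group is $G_q$.

After shrinking, $T$ is smooth and $\mathcal Z$ is the complement of a relative normal crossings divisor in a smooth projective $T$-scheme. This persists modulo large $p$. Consider a connected Galois cover of $\mathcal Z_q$ of $3$-power degree. It is tame, so the connected components of its geometric fibres form a finite \'etale cover of $T_q$ \cite[XIII 2.9]{sga1}, which is connected. The image of the fundamental group of any geometric fibre in the Galois group is therefore the kernel of the action on this cover. Thus it is normal and independent of the fibre. Pass to the limit over the finite quotients of the monodromy.
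\end{proof}

The group $G^c$ has finitely many closed connected normal subgroups. So $G_q(t/E)\cap G^c$ is one fixed group $N_0$ for almost all $q$. Define
\[ N(t/E)=N_0\times\{\zeta\in\Tt^l:\ \zeta^m=1\text{ for all $m\in\Zz^l$ with }m\cdot f(t)\in E\}. \]
This is a connected normal subgroup of $G^c\times\Tt^l$, and it depends only on the type of $(E,t)$ over $\Qa$. We use the same notation, with $N_0=G^c$, when $\bW$ is any family over $E$ and $t$ is generic in $W_1$ over $E$.

\section{Equidistribution}\label{equi}

We need the Fujiwara--Varshavsky trace formula, with Varshavsky's explicit bound on the power of Frobenius.

\begin{fact}[{\cite[Theorem 2.3.2]{va1}; cf.\ \cite{fujiwara}}]\label{lefschetz}
Let $c_1,c_2:C\to\overline Y$ be morphisms of proper schemes over $\Ff_q$. Let $Y\subset\overline Y$ be open, with $c_1^{-1}Y=c_2^{-1}Y$ and $c_2$ finite over $Y$. Let $\CF$ be a constructible sheaf on $Y$, and $v:c_{2*}c_1^*\CF\to\CF$ a morphism. Suppose that the $e$-th power of the nilradical vanishes on $c_2^{-1}(\overline Y\m Y)$ and on every geometric fibre of $c_2$ over $Y$. If $q^s>e$, then there are finitely many geometric points $y$ over $Y$ with $c_2y=\Fr^sc_1y$. The alternating trace of $v\circ\Fr^s$ on $H^*_c(Y_{\Ff_p^a},\CF)$ is the sum, over these $y$, of the traces of the induced endomorphisms of the stalks.
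\end{fact}

\begin{prop}\label{cancel}
Let $\bZ=(Z,Z_1,\dots)$ be a family of dimension $d$, and $f$ an integer combination of its functions. Let $\CG_q\subset V^{\otimes j}$ be a representation of $\bZ$, with each $\CG_q$ defined over some finite field. Assume that $f$ is not constant, or that $\CG_q$ has no geometric invariants. Then
\[ \sum_{t\in\bZ(K_q)}\Tr(\Phi_t\mid\CG_q)\,\Psi_q(f(t))=O(q^{d-1/2}). \]
\end{prop}

\begin{proof}
Fix $q$. The constants $A\geq 1$, $B$ and $b$ below depend only on $\bZ$, $f$ and $j$; we allow ourselves to increase $A$. Choose $n$ such that all the data are defined over $\Ff_{q^n}$. We have no bound on $n$. Regard $Z_q$ and $Z_{1,q}$, with their $\Ff_{q^n}$-structures, as schemes $Y$ and $Y_1$ over $\Ff_q$. Geometrically, $Y$ is the disjoint union of the $n$ conjugates of $Z_q$, and $p_1,p_2$ become finite maps $Y_1\to Y$ over $\Ff_q$.

Let $\CL(f)$ be the Artin--Schreier sheaf with trace function $\Psi_q\circ f$, and put $\CF=\CG_q(j/2)\otimes\CL(f)$. It is pure of weight $0$. From $\psi$ and the equation $fp_1=fp_2$ we obtain an isomorphism $p_1^*\CF\cong p_2^*\CF$. As $Y$ is normal, $p_2$ has a trace map \cite[XVII 6.2]{sga4}. Composing the two gives $v:p_{2*}p_1^*\CF\to\CF$. On the stalk at $x$, $v$ is a sum over $y\in p_2^{-1}(x)$. The term of $y$ has a positive integer multiplicity, which is at most $\deg p_2$, and equals $1$ where $p_2$ is \'etale.

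Let $c$ be the operator induced by $v$ on $H=H_c^*(Y_{\Ff_p^a},\CF)$, and let $F$ be the geometric Frobenius over $\Ff_q$. These operators commute. Traces on $H$ are alternating traces.

\smallskip
\emph{Step 1. If $r\geq1$ and $q^s>A^r$, then the trace formula holds for $c^rF^s$, and}
\begin{equation}\label{iterates}
|\Tr(c^rF^s)|\le nA^rq^{bs}.
\end{equation}
The operator $c^r$ is induced by the correspondence $Y_r$ of chains $(y_1,\dots,y_r)$ in $Y_1$ with $p_2y_i=p_1y_{i+1}$. Choose, over $K$, projective compactifications of $Z$ and $Z_1$ to which $p_1,p_2$ extend. As both maps are finite, the preimage of the boundary under either is the boundary. The corresponding fibre product compactifies $Y_r$. Geometrically it is covered by $nA^r$ affine charts, each defined by $O(r)$ equations of bounded degree in $O(r)$ variables. The same holds for the preimage of a point, or of the boundary, under the last projection.

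For an ideal $I$ generated by polynomials of degree at most $\delta$, $\delta\geq3$, in $N$ variables, Koll\'ar's Nullstellensatz \cite{kollar} gives $(\sqrt I)^{\delta^N}\subset I$. So Fact \ref{lefschetz} applies with $e=A^r$.

The fixed chains are isolated solutions of the above equations together with at most $b$ equations of degree $q^s$. By B\'ezout's inequality there are at most $nA^rq^{bs}$ of them. The local term at a fixed chain is a product of three factors: $r$ multiplicities, a root of unity, and the trace of $q^{-js/2}\pi^*$ on a subspace of $H^1(\CA_w)^{\otimes j}$. Here $w=p_1y_1$ and $\pi=\psi_{y_1}\cdots\psi_{y_r}\Fr^s$. Since $\pi^\dagger\pi=q^s$, \eqref{rosati} bounds the last factor by $(2g)^j$. This proves \eqref{iterates}.

\smallskip
\emph{Step 2. The eigenvalues of $c$ that do not cancel are bounded.}
Let $m(\gamma,\alpha)$ be the alternating multiplicity in $H$ of the pair of eigenvalues $(\gamma,\alpha)$ of $(c,F)$. The sheaf $\CG_q\otimes\CL(f)$ is integral, so by \cite[3.3]{weil2} the eigenvalues of $F$ on $H^i_c$ satisfy
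\[ q^{-j/2}\le|\alpha|\le q^{i/2}. \]
Suppose $m(\gamma,\alpha)\ne0$. Choose a polynomial $P$, of degree $J$ say, equal to $1$ at $(\gamma,\alpha)$ and to $0$ at the other pairs of eigenvalues. Then
\[ m(\gamma,\alpha)\,\gamma^r\alpha^s=\Tr\bigl(P(c,F)\,c^rF^s\bigr). \]
Given $r$, let $s$ be least with $q^s>A^{r+J}$, so that $q^s\le qA^{r+J}$. By \eqref{iterates},
\[ |\gamma|^r\le M A^rq^{(b+j/2)s}\le M'A^{(1+b+j/2)r}, \]
where $M,M'$ may depend on $q$, $n$ and $P$, but not on $r$. Letting $r\to\infty$ gives $|\gamma|\le A^{1+b+j/2}$.

\smallskip
\emph{Step 3.} We have $H^{2d}_c=0$, as $\CF$ has no geometric coinvariants. If $\CG_q$ has no invariants and $f$ is constant, this follows from semisimplicity. If $f$ is not constant, it has a pole of bounded order on a normal compactification. So for large $p$, $\CL(f)$ has geometric monodromy of order $p$, whereas that of $\CG_q$ is pro-$3$.

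Also $\dim H\le nB$. Indeed $\CG_q$ is geometrically a summand of $V^{\otimes j}$, and the Leray spectral sequence of an abelian scheme degenerates. So the cohomology of each conjugate embeds in $H^*_c(\CA_q^j,\CL(f))$, whose dimension is bounded by \cite{katz}. Hence
\[ |\Tr(cF)|=\Bigl|\sum m(\gamma,\alpha)\gamma\alpha\Bigr|\le nB\,A^{1+b+j/2}\,q^{d-1/2}. \]
For almost all $q$ we have $q>A$, so the trace formula holds with $r=s=1$. The $n$ conjugates contribute equally. Thus $\Tr(cF)/n$ is the sum in the statement, weighted by the multiplicities. By (A3) these differ from $1$ at only $O(q^{d-1})$ points.
\end{proof}

\begin{thm}\label{equidistribution}
Let $E$ be closed. Let $t\in\bW(K)$ be either a test point, or a generic point over $E$ of a family over $E$. Put $Z_1=\loc(t/E)$ and $d=\dim Z_1$. Let $D\subset\bW(K)\cap Z_1$ be definable, with any parameters, and of dimension $d$. Then for every continuous $h$ on $\Theta(\bW)$,
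\[ \lim\frac1{|D_q|}\sum_{t'\in D_q}h(\theta_q(t'))=\int_{N(t/E)}h(\nu\,\theta(t))\,d\nu. \]
\end{thm}

The integral is with respect to Haar probability measure. As $N(t/E)$ is normal, it does not depend on the representative of $\theta(t)$. Theorem \ref{summary2} is the case $Z_1=W_1$, together with Lemma \ref{coset}.

\begin{proof}
By Lemma \ref{characters} we may assume that $h\circ\theta$ is a character of a simple representation $(U_q)$, with exponent $m$. Let $Z=\loc(p_1t/E)$. As the monodromy group of $Z_q$ is normal in $G_q$, it either acts trivially on $U_q$ or has no invariants there.

Suppose that it acts trivially and that $m\cdot f$ is constant on $Z$. By Lemma \ref{coset} for $\bW_{t/E}$, the character is constant on the twisted points of that family. All points of $D$ outside a set of dimension $<d$ lift to such points, and so does $t$. So both sides equal $h(\theta(t))$.

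In all other cases the integral vanishes, and we must show that the sum is $o(q^d)$. Let $E_1\supset E$ be a closed set over which $D$ is defined. By Lemma \ref{pieces}, it suffices to sum over a piece $S\to D$ over $E_1$. Let $a\in S$ be generic over $E_1$, with image $t'$. Then $t'$ is generic in $Z_1$, and $E_1(a)$ is a finite extension of $E_1(p_1t')$. Let $X$ be the normalization of $Z$ in $E_1(a)$, and $X_1$ the normalization of $Z_1$ in $E_1(a,\si a)$.

Since $Z_1$ is finite over both $Z$ and $Z^\si$, the variety $X_1$ is also the normalization of each of them in $E_1(a,\si a)$. Hence $X_1$ is finite over both $X$ and $X^\si$. With the data pulled back from $\bW$, it forms a family. Its twisted points agree with $S$ outside sets of dimension $<d$. Moreover $X$ dominates $Z$, so it has the same monodromy group, and nonconstant functions on $Z$ remain nonconstant on $X$. Proposition \ref{cancel} now applies.
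\end{proof}

For a twisted point $t$ of an absolute family and a closed set $E$, put
\[ C(t/E)=\{\theta(t'):t'\equiv_Et\}. \]

\begin{cor}\label{fill}\leavevmode
\begin{enumerate}
\item If $t$ is a test point, $C(t/E)$ is the image of $N(t/E)\theta(t)$ in $\Theta(\bW)$.
\item $C(t/E)$ is connected, and depends only on the variety $\loc(t/E)$.
\item Let $D\ni t$ be $E$-definable, and let $h\ge0$ be continuous with $h(\theta(t))>0$. Then for some $c>0$ and almost all $q$, $\sum_{D_q}h\circ\theta_q\ge c\,q^{\dim(t/E)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $t$ be a test point. The support of the measure in Theorem \ref{equidistribution} is the image of $N(t/E)\theta(t)$. Taking $D=\bW(K)\cap Z_1$ shows that the measure depends only on $Z_1$. So its support contains $\theta(t')$ for every $t'\equiv_Et$. If $D$ is any $E$-definable set containing $t$, then $D\cap Z_1$ has dimension $\dim Z_1$, and the theorem applies to it. This gives (3), and shows that $\theta(D)$ comes arbitrarily close to each point of the support. By saturation of the ultraproduct, (1) follows, and with it (2).

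For general $t$, lift $t$ to the test point of $\bW_{t/\Qa}$ and use Lemma \ref{characters}(2). The lifting is given by a birational map, determined by $\loc(t/E)$.
\end{proof}

\section{The theory}\label{theory}

\subsection{The language}
Let $K^*$ be the expansion of $(K,\Psi,\mu_1)$ by constants for $\Qa$ and by the predicates $h\circ\theta$, extended by zero. Here $\bW$ runs over the absolute families, and $h$ over a countable dense subset of $C(\Theta(\bW))$. The language is countable, and $K^*$ is an ultraproduct of expansions of the $K_q$. So it is $\aleph_1$-saturated. It remains so if we add countably many further ultralimits of uniformly bounded functions.

Call an isomorphism $\alpha:E\to E'$ of closed sets, fixing $\Qa$, \emph{good} if $C(t/E)=C(t'/E')$ whenever $t$ is a test point and $\alpha$ extends to an ACFA-elementary map with $t\mapsto t'$.

A \emph{sample} for $E$ is a sequence $(t_i)$ of test points that, for each absolute family, represents every variety occurring as the locus over $E$ of a test point. There are countably many such varieties. By Lemma \ref{normal} and Corollary \ref{fill}(1),(2), we have the following criterion:
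\begin{itemize}
\item[$(*)$] If $\alpha$ extends to an ACFA-elementary map taking a sample $(t_i)$ for $E$ to $(t_i')$, and $\theta(t_i)=\theta(t_i')$ for all $i$, then $\alpha$ is good.
\end{itemize}

\begin{prop}\label{backforth}
Good isomorphisms are elementary for $K^*$.
\end{prop}

\begin{proof}
Let $\alpha:E\to E'$ be good. If $t$ is a test point in $E$, then $C(t/E)=\{\theta(t)\}$, so $\theta(\alpha t)=\theta(t)$. By Lemma \ref{characters}(2), the same holds for every twisted point in $E$ of an absolute family. In particular $\alpha$ preserves $\Psi$. By Lemma \ref{moduli} it preserves $\tau$ on unitary pairs, and so by Proposition \ref{traces} it preserves $\mu_1$. Thus it preserves atomic formulas.

The inverse of a good map is good. So it remains to extend $\alpha$ to a good map on a given closed set $L\supset E$. Let $(t_i)$ be a sample for $L$. For each $n$, the tuple $(t_1,\dots,t_n)$ is the image of one test point $t$. Since $\alpha$ is good, it extends to an ACFA-elementary map $t\mapsto t'$ with $\theta(t')=\theta(t)$. By Lemma \ref{characters}(2), this map preserves $\theta(t_1),\dots,\theta(t_n)$. By saturation, $\alpha$ extends to an ACFA-elementary map on $L$ and all the $t_i$ that preserves every $\theta(t_i)$. Its restriction to $L$ is good by $(*)$.
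\end{proof}

\begin{thm}[Quantifier elimination]\label{qe}
Let $\phi(x)$ be a formula of $K^*$ in $n$ variables, and $\e>0$. There are finitely many absolute families $\bW_j$, ACFA-definable sets $Y_j\subset K^n\times\bW_j(K)$ over $\Qa$ whose projections cover $K^n$, and $h_j\in C(\Theta(\bW_j))$, such that
\[ |\phi(a)-h_j(\theta(t))|<\e\qquad\text{for all }(a,t)\in Y_j. \]
\end{thm}

\begin{proof}
Fix $a$, let $L=\acl(a)$, and let $(t_i)$ be a sample for $L$. Consider all realizations $(a',L',(t_i'))$ of the ACFA-type of $(a,L,(t_i))$ over $\Qa$. By $(*)$ and Proposition \ref{backforth}, $\phi(a')$ is a function of the sequence $(\theta(t_i'))_i$. By saturation the graph of this function is compact, so the function is continuous. It is therefore within $\e/2$ of a continuous function of finitely many coordinates.

Combine the corresponding $t_i$ into one test point $t$. We obtain a continuous $h$ with $|\phi(a')-h(\theta(t'))|\le\e/2$ whenever $(a',t')\equiv_{\Qa}(a,t)$. By saturation, the difference is $<\e$ on some definable set $Y$ containing $(a,t)$. As $a$ varies, the projections of these countably many sets cover $K^n$. By saturation again, finitely many suffice.
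\end{proof}

We call $(Y_j,h_j)$ an \emph{$\e$-chart} for $\phi$. Parameters are treated as additional variables.

\begin{cor}\label{conservative}
Let $E$ be closed. If the characteristic function of $X\subset K^n$ is definable in $K^*$ over $E$, then $X$ is definable over $E$ in the difference field $K$.
\end{cor}

\begin{proof}
Fix $a\in K^n$. Theorem \ref{qe} gives an $E$-definable $Y\ni(a,t)$ and a continuous $h$ with $|1_X(a')-h(\theta(t'))|<1/3$ on $Y$. Every $t'\equiv_Et$ is part of a pair $(a',t')\equiv_E(a,t)$. So the connected set $h(C(t/E))$ lies within $1/3$ of $\{0,1\}$, hence within $1/3$ of one of these two values. Every $a'\equiv_Ea$ is also part of such a pair, so $1_X(a')=1_X(a)$. Thus $X$ is a union of ACFA-types over $E$. By saturation it is definable.
\end{proof}

\begin{cor}\label{measure}
Let $\phi(x,y)$ be a formula of $K^*$, and $(D_y)$ an ACFA-definable family of nonempty sets of finite dimension. Then
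\[ I(b)=\lim\frac1{|D_{b,q}|}\sum_{x\in D_{b,q}}\phi(x,b) \]
is definable in $K^*$.
\end{cor}

\begin{proof}
By saturation, it suffices to show that $I(b)$ depends only on the $K^*$-type of $b$. If $b'$ has the same type, there is a $K^*$-elementary map from $E=\acl(b)$ to $E'=\acl(b')$, and such a map is good.

Take $\e$-charts for $\phi$. By (A3), partition $D_b$ into $E$-definable sets, over each of which one of the $Y_j$ has nonempty fibres of constant dimension and measure. Replace the sum over such a set by a sum over its preimage in $Y_j$. Then project to $\bW_j(K)$, and partition again by the dimension and measure of the fibres. This shows that $I(b)$ is within $\e$ of a rational combination of averages of the $h_j\circ\theta$ over $E$-definable sets. We may take each of these sets to lie in a single locus of the same dimension, and we may lift its generic points to test points.

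The coefficients depend only on the ACFA-type of $E$. The averages are given by Theorem \ref{equidistribution}, and a good map preserves them. Hence $|I(b)-I(b')|\le2\e$.
\end{proof}

\subsection{Simplicity}
There are two kinds of elements to consider. Those of finite dimension are controlled by counting. The others carry no new structure.

\begin{lem}\label{positive}
Let $F$ be closed, $b$ a tuple from $F$, and $D\ni a$ an $F$-definable set with $\dim D=\dim(a/F)=d<\infty$. Let $\phi\ge0$ be a formula of $K^*$ with $\phi(a,b)=0$. Then for every $\e>0$,
\[ \lim q^{-d}\,\bigl|\{x\in D_q:\phi(x,b)<\e\}\bigr|>0. \]
\end{lem}

\begin{proof}
Take an $(\e/4)$-chart $(Y,h)$ and $t$ with $(a,b,t)\in Y$. Put $e=\dim(t/F)$ and $e'=\dim(a,t/F)$. By (A3) we can shrink the fibre of $Y$ at $b$ to an $F$-definable set $Y'\ni(a,t)$ with the following properties. Its first projection lies in $D$ and has fibres of dimension $\le e'-d$. The nonempty fibres of its second projection have dimension $\ge e'-e$.

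By Corollary \ref{fill}(3), at least $cq^e$ points $t'$ of the second projection of $Y'_q$ satisfy $|h(\theta_q(t'))-h(\theta(t))|<\e/4$. Above them lie at least $c'q^{e'}$ pairs $(x,t')\in Y_q'$, and $\phi(x,b)<\e$ for each pair. Any one $x$ occurs in $O(q^{e'-d})$ pairs.
\end{proof}

\begin{lem}\label{generic}
Let $E\subset F$ be closed.
\begin{enumerate}
\item All transformally transcendental elements over $F$ have the same $K^*$-type over $F$.
\item Every $K^*$-type over $E$ has a realization that is ACFA-independent from $F$ over $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a,a'$ be two such elements and $b$ a tuple from $F$. Take an $\e$-chart $(Y,h)$ for $\phi(x,y)$, and $t$ with $(a,b,t)\in Y$. By (A2) there is $t'$ with $(a',t')\equiv_F(a,t)$. Put $F'=\acl(Fa')$. As $\dim(t'/F)$ is finite, $a'$ is still transformally transcendental over $\acl(Ft')$. So $\loc(t'/F')=\loc(t/F)$. By Corollary \ref{fill}(2), $\theta(t)\in C(t'/F')$. Thus we can move $t'$ within its type over $F'$ so that $\theta(t')=\theta(t)$. Then $|\phi(a',b)-\phi(a,b)|<2\e$.

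(2) Let $a$ realize the type, and take a chart with $(a,b,t)\in Y$, where now $b$ is from $E$. Choose $(a',t')\equiv_E(a,t)$ independent from $F$ over $E$. Again $\loc(t'/F)=\loc(t/E)$. So we can move $(a',t')$ within its type over $F$ to get $\theta(t')=\theta(t)$, and then $|\phi(a',b)-\phi(a,b)|<2\e$. Conclude by saturation.
\end{proof}

\begin{thm}\label{simple}
Let $K'$ be any reduct of $K^*$ containing the difference field structure. Then the $K'$-type of $a$ over $Eb$ divides over $E$ if and only if $a$ and $b$ are dependent over $E$ in ACFA. Hence the theory of $K'$ is supersimple.
\end{thm}

\begin{proof}
It suffices to consider countable sets, and these can be found in $K$. We may take $E$ closed. For the standard properties of dividing in continuous logic see \cite{cats}.

Suppose $a,b$ are dependent in ACFA. By Lemma \ref{generic}(2) and Ramsey's theorem, there is a $K'$-indiscernible sequence over $E$, in the $K'$-type of $b$, that is ACFA-independent. It is a Morley sequence in ACFA, so the ACFA-type of $a$ over $Eb$ already divides along it.

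Suppose $a,b$ are independent. By left transitivity of non-dividing, we may assume that $a$ is a single element. We may also let $b$ enumerate a closed set $F\supset E$. Let $(b_i)$ be $K'$-indiscernible over $E$ with $b_0=b$. Choose $a_i$ such that $(a_i,b_i)$ has the $K'$-type of $(a,b)$ over $E$.

If $a$ is transformally transcendental over $F$, take $a'$ transformally transcendental over all the $b_i$. By Lemma \ref{generic}(1), $a'$ has the $K'$-type of $a_i$ over $b_i$, for every $i$.

Otherwise $\dim(a/F)=\dim(a/E)=d<\infty$. Choose an $E$-definable $D\ni a$ of dimension $d$. Let $\phi\ge0$ be a formula of $K'$ with $\phi(a,b)=0$, and let $\e>0$. Put
\[ m(b')=\lim q^{-d}\,\bigl|\{x\in D_q:\phi(x,b')<\e\}\bigr|. \]
Consider the tuples $b'$ for which some $a'\in D$ has $\phi(a',b')=0$ and $\dim(a'/Eb')=d$. By (A3) they form a type-definable set, which contains the $b_i$. By Lemma \ref{positive}, $m>0$ on this set. By saturation of the expansion by $m$, we have $m\ge c$ on it, for some $c>0$.

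So the sets $\{x\in D:\phi(x,b_i)<\e\}$ all have measure at least $c$, in a space of finite measure. For each $n$, some $n$ of them therefore have a common point. By indiscernibility, $\inf_x\max_{i<n}\phi(x,b_i)\le\e$. As $\phi$, $\e$ and $n$ were arbitrary, the type does not divide.

Finally, dividing inherits from ACFA its local character over finite sets.
\end{proof}

Theorem \ref{summary} follows from Theorems \ref{qe} and \ref{simple} and Corollaries \ref{conservative} and \ref{measure}.

The question at the end of \cite{add} is obtained by restricting to the fixed field. The structure $(k,\Psi,\mu_1)$ is interpretable in $K^*$, so it is simple. Its discretely definable sets are ACFA-definable, and an ACFA-definable subset of $k^n$ is definable, with parameters, in the pure field $k$ \cite{ch}.

\section{What remains open}\label{last}

\subsection{Lower-order terms}
Fact \ref{svfact} expresses the whole count through traces on cohomology of every degree. It is natural to ask whether Theorem \ref{summary} survives when all of these traces are added to the language.

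We used two properties of $H^1$. One is the finiteness of Hecke correspondences. The other is \eqref{rosati}, at every point of the family, including the supersingular ones. In higher degree, \eqref{rosati} would have to be replaced by a positivity statement in the spirit of the Hodge standard conjecture. A statement valid for most points would not do: exceptional points, however rare, are visible to a supremum.

\subsection{Decidability}
We have worked inside one arbitrary ultraproduct, and have not described which completions occur. This would require knowing the possible limits $z$ of \S\ref{theta}, for all absolute families at once. For $q$ restricted to primes, the problem includes determining the closure of the normalized Frobenius classes of an arbitrary abelian variety over a number field. If one also insists on the standard additive character, it includes the question from \cite{add} on roots of polynomial congruences.

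\subsection{Fixed characteristic}
We needed $p\to\infty$ for resolution of singularities, for tameness, and for the finiteness of the correspondences in Lemma \ref{moduli}. In fixed characteristic, isogenies of $p$-power degree enter, and the corresponding Hecke correspondences need not be finite. We do not know whether the theorem holds there.

\end{document}
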